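\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\OO{{\mathcal O}}
\def\Zp{\ZZ_{(p)}}
\def\dlog{\operatorname{dlog}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title[Local monomialization after tame base change]{Local monomialization in positive characteristic after tame base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a generically finite morphism can be made monomial along any valuation by blowing up. In positive characteristic this fails already for surfaces, because of the defect. We show that the failure disappears after tamely ramified extensions of the source and the target, although such extensions leave the defect unchanged. For surfaces we prove this along every valuation. In arbitrary dimension we prove it along every zero dimensional valuation of rank one, assuming embedded local uniformization. Thus along these valuations, and up to tame base change, wildly ramified mappings present no obstruction to monomialization beyond the resolution of varieties. The proof in higher dimension raises the rational rank of the valuation, by means of automorphisms of the source and the target which nearly commute with the mapping.
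\end{abstract}

\maketitle

\section{Introduction}

Let $Y\rightarrow X$ be a generically finite separable morphism of varieties over an algebraically closed field $k$. A basic problem is to determine how simple its local equations can be made by modifying $X$ and $Y$. Following Zariski, we localize the problem by fixing a valuation $\nu$ of the function field $L$ of $Y$. The local rings of the centers of $\nu$ on $X$ and $Y$ give an extension $R\rightarrow S$, with quotient fields $K\rightarrow L$.

The extension $R\rightarrow S$ is called \emph{monomial} if $R$ and $S$ are regular, with regular parameters $u_1,\ldots,u_d$ and $x_1,\ldots,x_d$ such that
\begin{equation}\label{eqmon}
u_i=\delta_i\prod_{j=1}^dx_j^{a_{ij}}\mbox{ for }1\le i\le d,\qquad \det(a_{ij})\ne 0,
\end{equation}
where the $\delta_i$ are units in $S$. When $k$ has characteristic zero, the local monomialization theorem of Cutkosky \cite{C1} says that a monomial extension is always reached by monoidal transforms of $R$ and $S$ along $\nu$. As a consequence, Abhyankar's conjecture on weak simultaneous local resolution is true in characteristic zero (\cite{C2}, \cite{Ab2}).

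From now on $k$ has characteristic $p>0$. For surfaces, Cutkosky and Piltant proved the following theorem. It is also reviewed in \cite[Sections 1 and 3]{C4}.

\begin{Theorem}\label{TheoremCP}(\cite[Section 7.9 and Theorem 7.35]{CP}) Suppose that $K$ has dimension two. If the valued extension $K\rightarrow L$ has no defect, then $R\rightarrow S$ has a local monomialization along $\nu$. Otherwise, $\nu$ is nondiscrete of rational rank 1 with residue field $k$, and there is an extension of regular algebraic local rings of $K$ and $L$, dominating $R\rightarrow S$ and dominated by $\nu$, which has the stable form
\begin{equation}\label{eqstable}
u=\delta x^a,\qquad v=x^b(\gamma y^{\ell}+x\Omega).
\end{equation}
Here $\gamma$ and $\delta$ are units, and $a\ell$ is the product of the reduced ramification index and the defect.
\end{Theorem}

The defect is a real obstruction. It is shown in \cite{C3} that the mapping
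\begin{equation}\label{eqexample}
u=x^p(1+y),\qquad v=y^p+x
\end{equation}
cannot be made monomial by any birational extensions along a certain valuation. In \cite{C4}, Cutkosky shows that the exponents in (\ref{eqstable}) can switch in an essentially arbitrary way under blowing up, and asks for the best local forms that can be obtained along a valuation.

Our answer is that the monomial form (\ref{eqmon}) can still be obtained, if birational extensions are supplemented by tamely ramified ones. Extend $\nu$ to an algebraic closure of $L$, and let $K^t$ and $L^t$ be the maximal tamely ramified extensions of the henselizations of $K$ and $L$.

\begin{Definition}\label{Deftame} A tame local monomialization of $R\rightarrow S$ along $\nu$ is a commutative diagram of dominating maps
$$
\begin{array}{ccc}
R'&\rightarrow & S'\\
\uparrow&&\uparrow\\
R&\rightarrow &S
\end{array}
$$
where $R'$ is an algebraic local ring of a finite extension $K'\subset K^t$ of $K$, $S'$ is an algebraic local ring of a finite extension $L'\subset L^t$ of $L$, $\nu$ dominates $S'$, and $R'\rightarrow S'$ is monomial.
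\end{Definition}

The extension $K'\rightarrow L'$ has the same defect as $K\rightarrow L$. This separates Definition \ref{Deftame} from the alterations of de Jong \cite{dJ} and the purely inseparable extensions of Temkin \cite{T2}, which are not tame in general.

\begin{Theorem}\label{TheoremA} Suppose that $K\rightarrow L$ is a finite separable extension of two dimensional algebraic function fields over $k$, and $\nu$ is any $k$-valuation of $L$. Then every extension $R\rightarrow S$ of algebraic local rings of $K$ and $L$ dominated by $\nu$ has a tame local monomialization along $\nu$.
\end{Theorem}

In higher dimension, even the case $K=L$ is a form of local uniformization. We use the following standard conjecture as a hypothesis.
\begin{enumerate}
\item[(LU)] For every algebraic function field $N$ over $k$, every $k$-valuation of $N$ and every finite set of nonzero elements of its valuation ring, there is a regular algebraic local ring of $N$, dominated by the valuation, in which these elements are units times monomials in a regular system of parameters.
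\end{enumerate}

\begin{Theorem}\label{TheoremB} Assume {\rm (LU)}. Suppose that $K\rightarrow L$ is a finite separable extension of algebraic function fields of any dimension over $k$, and $\nu$ is a rank 1 $k$-valuation of $L$ with residue field $k$. Then every extension $R\rightarrow S$ of algebraic local rings of $K$ and $L$ dominated by $\nu$ has a tame local monomialization along $\nu$.
\end{Theorem}

\begin{Corollary}\label{CorAb} In Theorems \ref{TheoremA} and \ref{TheoremB}, the regular local ring $S'$ lies over a normal algebraic local ring of $K'$. Thus weak simultaneous local resolution holds after tame base change.
\end{Corollary}

The tame extensions cannot be omitted, by the example (\ref{eqexample}). We stress two limitations of Theorem \ref{TheoremB}. It does not treat valuations of higher rank or with transcendental residue field. It is also conditional even for 3-folds, where resolution is known \cite{CoP}, since (LU) is applied to auxiliary fields of larger dimension than $K$.

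The mechanism is visible in (\ref{eqexample}). Let $\theta$ be a small positive rational number with denominator prime to $p$, and put $\overline y=y-x^{\theta}$ and $\overline v=v-u^{\theta}$. Then $u$ and $\overline v$ have the leading terms $x^p$ and $\overline y^p$. We have translated the source and the target, and the two translations are compatible to first approximation because $y\mapsto y^p$ is additive. In Section \ref{SecSurf} we prove Theorem \ref{TheoremA} by steering the stable forms to a point where this can be done.

In higher dimension we have no stable forms to start from. In Section \ref{SecRaise} we show that a nearly compatible pair of translations reduces the problem to a valuation of larger rational rank. After finitely many reductions we reach an Abhyankar valuation, where there is no defect. The translations are constructed in Section \ref{SecExist}. We take a sequence of increasingly orthonormal bases of $L^t$ over $K^t$, and apply (LU) once to their limit in an ultrapower. This gives a disc of definite size along which the multiplication table of $L^t$ is nearly constant. A lemma on algebraic power series is proven in the appendix.

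Some ingredients come from earlier work. We use the generalized stability theorem of Kuhlmann \cite{Ku}. Almost orthogonal generators of extensions of degree $p$ are used by Temkin in \cite{T1}. The principle that the defect simplifies in an ultrapower is exploited in \cite{AK} and \cite{JK}. The iteration in Lemma \ref{Lemmalift} is modeled on the construction of Teichm\"uller representatives.

\section{Preliminaries}\label{SecPre}

\subsection{Some notation} Valuations are trivial on $k$, and are denoted by $\nu$ when no confusion can arise. The valuation ring of a valued field $E$ is $\OO_E$. An algebraic local ring of a function field is a localization of a finitely generated $k$-algebra with that quotient field. For nonzero $a$ and $b$, we write $a\sim b$ if $\nu(b/a-1)>0$. For real $g>0$, we write $a\equiv_g b$ if $\nu(b/a-1)\ge g$.

A \emph{real valuation} will mean a nontrivial valuation with values in $\RR$ and residue field $k$. In this case $K^t$ is generated over the henselization by the roots of order prime to $p$ of elements of $K$. We say that a field $E$ is \emph{tamely closed} if $E=E^t$. The finite extensions of such a field have $p$-power degree and are tamely closed. In particular, $L^t=LK^t$. See \cite{EP} for this material.

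We will use three further facts. The henselization of a field with a rank 1 valuation is its separable closure in its completion. If the values of $u_1,\ldots,u_s$ are rationally independent over the value group of an algebraically closed valued field $C$, then finite extensions of $C(u_1,\ldots,u_s)$ have no defect \cite{Ku}. A valuation of a function field is Abhyankar if equality holds in Abhyankar's inequality \cite{Ab1}, and by the relative form of that inequality its restriction to a subfield is then Abhyankar.

\begin{Lemma}\label{Lemmapres} Suppose that $\phi\ne 0$ is in the henselization of a field $P$ with a rank 1 valuation. Then there are equations
\begin{equation}\label{eqpres}
\phi=r_0(1+r_1w),\qquad a_0+w+a_2w^2+\cdots+a_sw^s=0,
\end{equation}
where $r_0,r_1,a_i\in P$, the elements $r_1,a_i,w$ have positive value, $P(w)=P(\phi)$, and the second equation is irreducible over $P$.
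\end{Lemma}

\begin{proof} Let $Q$ be the minimal polynomial of $\phi$, which is separable. Choose $0\ne b\in P$ of large value, and then $r_0\in P$ very close to $\phi$. Set $r_1=b/r_0$. Then $w=(\phi-r_0)/b$ is a root of $Q(r_0+bW)/bQ'(r_0)$.
\end{proof}

\subsection{Toric elements}\label{Subsectoric} Let $E$ be a tamely closed valued field, and $y=(y_1,\ldots,y_s)$ be a tuple of nonzero elements of $E$. A \emph{monomial} in $y$ is an element $cy^a$ with $c\in k^{\times}$ and $a\in \Zp^s$. If $\mu_1,\ldots,\mu_l$ have positive value, then $k\{\mu_1,\ldots,\mu_l\}$ denotes the image in $\OO_E$ of the ring of algebraic power series in $l$ variables, which is the henselization of the polynomial ring at the origin.

Let $\OO\langle y\rangle$ be the union of the rings $k\{\mu_1,\ldots,\mu_l\}$, where the $\mu_i$ are monomials in $y$ of positive value. It is a henselian local ring dominated by $\nu$, and these monomials generate its maximal ideal. Let $T(y)$ be the group of products of a monomial in $y$ and a unit of $\OO\langle y\rangle$. The following properties are immediate.
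\begin{enumerate}
\item[1)] The maximal ideal of $\OO\langle y\rangle$ contains the elements of $T(y)$ of positive value. It is stable under multiplication by monomials of value zero.
\item[2)] A finite sum of elements of $T(y)$ with a unique term of least value is in $T(y)$.
\item[3)] If $y'\subset T(y)$, then $\OO\langle y'\rangle\subset \OO\langle y\rangle$ and $T(y')\subset T(y)$.
\item[4)] If the nonzero elements among $r_0,r_1,a_i$ in (\ref{eqpres}) are in $T(y)$, then so is $\phi$.
\end{enumerate}
For $d$-tuples $u$ and $x$, we say that $u$ is \emph{monomial in} $x$ if (\ref{eqmon}) holds with $a_{ij}\in \Zp$ and units $\delta_i$ of $\OO\langle x\rangle$.

\begin{Lemma}\label{Lemmacone} Suppose that $\nu$ is real, $K$ has dimension $d$, and there are $d$-tuples $u$ in $K^t$ and $x$ in $L^t$ such that $R\subset \OO\langle u\rangle$, $S\subset\OO\langle x\rangle$ and $u$ is monomial in $x$. Then $R\rightarrow S$ has a tame local monomialization.
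\end{Lemma}

\begin{proof} Given finitely many $a\in \Zp^d$ with $\nu(u^a)>0$, there is a basis $b_1,\ldots,b_d$ of $\Zp^d$ such that all $\nu(u^{b_j})>0$ and each $a$ is a positive combination of the $b_j$. Indeed, these conditions define a nonempty open set of real bases, and the matrices in $I+pM_d(\Zp)$ are dense in $M_d(\RR)$. After dividing the $b_j$ by an integer prime to $p$, the combinations are integral.

Thus, replacing $u$ with $(u^{b_j})$, we may assume that $R\subset k\{u\}$. Doing the same for $x$, we may assume that $S\subset k\{x\}$, that the $\delta_i$ are units of $k\{x\}$, and that $a_{ij}\in\NN$. Both $u$ and $x$ are algebraically independent, since $K$ has dimension $d$. Let $R'\subset k\{u\}$ be a local \'etale extension of $k[u]_{(u)}$ containing $R$. Let $S'\subset k\{x\}$ be a local \'etale extension of $k[x]_{(x)}$ containing $S$, $R'$ and the $\delta_i$.
\end{proof}

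\subsection{Gauss valuations}\label{SubsecGauss} Suppose that $E$ has a real valuation with value group $\Gamma$, and $h$ is an indeterminate. For $\rho\in\RR$, define $\nu_{\rho}$ on $E(h)$ by
$$
\nu_{\rho}\Big(\sum a_ih^i\Big)=\min\{\nu(a_i)+i\rho\}.
$$
Let $\nu_{\infty}$ be the $h$-adic valuation. For $\rho\in\RR\cup\{\infty\}$, let $E_{\rho}$ be the henselization of $(E(h),\nu_{\rho})$. If $\rho\in\RR\setminus\QQ\Gamma$, then $\nu_{\rho}$ is a real valuation. A series $\sum a_ih^i$ \emph{converges at} $\rho\in\RR$ if $\nu(a_i)+i\rho\rightarrow\infty$.

\begin{Lemma}\label{Lemmacont} Let $D\subset E_{\rho}$ be a finite extension of $E(h)$. For real $\rho'$ near $\rho$ there are $E(h)$-embeddings $D\rightarrow E_{\rho'}$ with the following property: if $f\in D$ and $\nu_{\rho}(f)>0$, then $\nu_{\rho'}(f)>0$ for all $\rho'$ sufficiently near $\rho$. Two such families of embeddings agree near $\rho$.
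\end{Lemma}

\begin{proof} Write $D=E(h)(w)$ with $w$ as in (\ref{eqpres}). The property is clear for $f\in E(h)$. So the equation of $w$ has a unique root of positive value in $E_{\rho'}$, and $w$ must be sent to this root. Repeated substitution shows that $w$ is congruent to a polynomial in the $a_i$, modulo any given power of the ideal generated by the $a_i$ in $k[a_i,w]$. Hence every $f\in D$ has the form $f_0+\sum c_jw^j$, with $f_0,c_j\in E(h)$ and $\nu_{\rho}(c_j)>0$. The property follows.
\end{proof}

We call these embeddings \emph{continuation} from $\rho$ to $\rho'$. Any finite set of relations $a\sim b$ is preserved by continuation, and if $\rho$ is finite then $\nu_{\rho'}(f)$ tends to $\nu_{\rho}(f)$. By uniqueness, continuation is compatible with enlarging $D$ or $E$. Also by uniqueness, if $D$ is generated by power series which converge near $\rho$, then continuation is given by summing these series. Algebraic power series converge at all large $\rho'$, by Lemma \ref{Lemmapres}.

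\subsection{Stable $p$-bases}\label{Subsecstable} Let $K$ be a function field of dimension $d$ with a real valuation, and let $E=K^t$. A derivation $D$ has the \emph{bound} $C$ if $\nu(Df)\ge\nu(f)-C$ for all $f$. A bound extends from $K$ to its henselization by continuity. It then extends to $E$, whose elements are sums of prime to $p$ roots of elements of the henselization with distinct values. A bounded derivation remains bounded on a finite separable extension, as we see by completing.

The $p$-bases $z=(z_1,\ldots,z_d)$ of $E$ are its separating transcendence bases. We say that $z$ is \emph{$\epsilon$-stable} if the derivations $D_j=z_j\partial/\partial z_j$ have the bound $\epsilon$. We say that $z$ is \emph{$\epsilon$-orthogonal} if in every expansion
\begin{equation}\label{eqexp}
f=\sum_{0\le\alpha_j<p}f_{\alpha}^pz^{\alpha}
\end{equation}
all terms have value at least $\nu(f)-\epsilon$. An $\epsilon$-orthogonal basis is $\epsilon$-stable. Conversely, an $\epsilon$-stable basis is $dp\epsilon$-orthogonal, since the operator $\prod_j(1-(D_j-\alpha_j)^{p-1})$ extracts the term of index $\alpha$.

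\begin{Lemma}\label{Lemmastable} If all derivations of $K$ are bounded, then $E$ has an $\epsilon$-orthogonal $p$-basis for every $\epsilon>0$.
\end{Lemma}

\begin{proof} Let $y$ be a $p$-basis, and $P_i=E^p(y_1,\ldots,y_i)$. The bounded derivation $\partial/\partial y_i$ vanishes on $P_{i-1}$, so $\nu$ is bounded above on $y_i+P_{i-1}$. Choose $z_i$ in this set with value within $\epsilon/dp$ of the supremum. Then
$$
\nu(z_i-c)\le\min\{\nu(z_i),\nu(c)\}+\epsilon/dp\mbox{ for all }c\in P_{i-1}.
$$
Polynomials of degree less than $p$ split over the tamely closed field $P_{i-1}$. So the value at $z_i$ of such a polynomial exceeds the least value of its terms by at most $\epsilon/d$. Now use induction on $i$.
\end{proof}

The next lemma corrects an approximate homomorphism to a homomorphism.

\begin{Lemma}\label{Lemmalift} Suppose that $z$ is an $\epsilon$-orthogonal $p$-basis of $E$, that $G\supset k$ is complete for a valuation with values in $\RR$, and that $g>2\epsilon$. Let $\theta:E\rightarrow G$ be a $k$-linear map which preserves values, such that $\theta(1)=1$ and $\theta(ff')\equiv_g\theta(f)\theta(f')$ for all nonzero $f,f'$. Let $z_j'\equiv_g\theta(z_j)$. Then there is a $k$-embedding $\iota:E\rightarrow G$ with $\iota(z_j)=z_j'$ and $\iota(f)\equiv_{g-\epsilon}\theta(f)$ for all $f\ne 0$.
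\end{Lemma}

\begin{proof} Using (\ref{eqexp}), define $\theta_1(f)=\sum\theta(f_{\alpha})^p(z')^{\alpha}$. This map is $k$-linear, $\theta_1(1)=1$ and $\theta_1(z_j)=z_j'$. Comparing term by term gives $\theta_1(f)\equiv_{g-\epsilon}\theta(f)$.

The product of a term of $f$ and a term of $f'$ has the form $(f_{\alpha}f'_{\beta}z^{\kappa})^pz^{\alpha+\beta-p\kappa}$, where the entries of $\alpha+\beta-p\kappa$ lie between $0$ and $p-1$. We have
$$
\theta(f_{\alpha}f'_{\beta}z^{\kappa})^p\equiv_{pg}\theta(f_{\alpha})^p\theta(f'_{\beta})^p(z')^{p\kappa}.
$$
So $\theta_1$ satisfies the hypotheses with $g$ replaced by $pg-2\epsilon$. Under iteration these numbers increase to infinity, and the maps converge to the required $\iota$.
\end{proof}

\section{Tame base change of stable forms in dimension two}\label{SecSurf}

In this section we prove Theorem \ref{TheoremA}. By Theorem \ref{TheoremCP}, we may assume that $\nu$ is a nondiscrete real valuation of rational rank 1. Let $n=[L^t:K^t]$, which is a power of $p$. After a finite base change inside $K^t$, the henselization of $L$ has degree $n$ over that of $K$. So we have a form (\ref{eqstable}) with $a\ell=n$.

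Let $u,v$ and $x,y$ be regular parameters in algebraic local rings of $K$ and $L$ which dominate $R$ and $S$ and are dominated by $\nu$. Normalize so that $\nu(x)=1$. For $\theta\in\Zp$ with $0\le\theta<\nu(y)$, let $S_{\theta}$ be the union of the rings $k\{x^{1/N},y/x^{\theta}\}$ with $N$ prime to $p$. We call $(u,v,x,y,\theta)$ a \emph{form of type} $(a,b,\ell)$ if $u,v\in S_\theta$ and
\begin{equation}\label{eqform}
u=\delta x^a,\qquad v=x^b(\gamma y^{\ell}+x^{\ell\theta+1/N}\Omega),
\end{equation}
where $a,\ell$ are positive integers, $b\in\ZZ$, $N$ is prime to $p$, $\Omega\in S_{\theta}$, and $\gamma,\delta$ are units of $S_{\theta}$. We write $a_p$ for the largest power of $p$ dividing $a$.

\begin{Lemma}\label{Lemmadeg} For every form of type $(a,b,\ell)$, we have $n\le a_p\ell$.
\end{Lemma}

\begin{proof} We have $L^t=K^t(x,y)$. Take $N$ so that (\ref{eqform}) is defined over $k\{x^{1/N},y/x^{\theta}\}$. The $n$ embeddings of $L^t$ over $K^t$ into an algebraic closure $C$ send $x^{1/N}$ to $x^{1/N}(1+X)$ and $y/x^{\theta}$ to $Y$, where $X$ and $Y$ have positive value. Divide the equations (\ref{eqform}) by $x^a$ and $x^{b+\ell\theta}$. Then the $n$ pairs $(X,Y)$ are common zeros of two algebraic power series over $\OO_C$. The reductions of these series have the form $(1+X)^{aN}\overline\delta(Y)-\overline\delta(0)$ and $\overline\gamma(Y)Y^{\ell}$, so they generate an ideal of colength $a_p\ell$. Since $\OO_C$ is henselian, there are at most $a_p\ell$ such zeros.
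\end{proof}

\begin{Lemma}\label{Lemmashift} If there is a form of type $(a,b,\ell)$ with $\ell$ a power of $p$ and $b\in a\Zp+\ell\Zp$, then $R\rightarrow S$ has a tame local monomialization.
\end{Lemma}

\begin{proof} The $\theta'\in\Zp$ with $\lambda=(b+\ell\theta')/a\in\Zp$ are dense in $\RR$. Choose one with $\theta<\theta'<\nu(y)$ and $\ell(\theta'-\theta)<1/N$. Let $\gamma_0\in k$ be the residue of $\gamma$, and take $c\in k$ with $cu^{\lambda}\sim\gamma_0x^{b+\ell\theta'}$. Set
$$
\overline y=y-x^{\theta'},\qquad \overline v=v-cu^{\lambda}.
$$
Then $R\subset k\{u,v\}\subset\OO\langle u,\overline v\rangle$ and $S\subset S_{\theta}\subset\OO\langle x,\overline y\rangle$. Further, $\nu(\overline y)=\theta'$ and $y^{\ell}=\overline y^{\ell}+x^{\ell\theta'}$. By (\ref{eqform}) and property 1) of Subsection \ref{Subsectoric}, $\overline v/x^b\overline y^{\ell}-\gamma_0$ is in the maximal ideal of $\OO\langle x,\overline y\rangle$. Thus $(u,\overline v)$ is monomial in $(x,\overline y)$, and Lemma \ref{Lemmacone} applies.
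\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}] Suppose that there is no tame local monomialization. By Lemma \ref{Lemmashift}, every form with $a\ell=n$ has ${\rm ord}_pb<\min\{{\rm ord}_pa,{\rm ord}_p\ell\}$. Among these forms choose one with ${\rm ord}_pb$ maximal.

Since $\nu$ is nondiscrete, we may subtract a polynomial in $x$ from $y$ and a polynomial in $u$ from $v$ so that
$$
\nu(y)=\frac qm,\qquad \frac{\nu(v)}{\nu(u)}=\frac{q'}{m'}
$$
in lowest terms, with $m>1$ and $m'>1$. The subtracted terms have value at least that of the old $y$ and $v$ respectively, so the type is unchanged. Quadratic transforms along $\nu$ give regular parameters $x_1,y_1$ and $u_1,v_1$, where
$$
y_1=\frac{y^m}{x^q}-\alpha,\qquad v_1=\frac{v^{m'}}{u^{q'}}-\beta\qquad(\alpha,\beta\in k^{\times}).
$$
Here $x_1$ is a Laurent monomial in $x,y$ of value $1/m$, and $u_1$ is a Laurent monomial in $u,v$ of value $a/m'$.

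Write $f=v/x^b=\gamma_{\ell}y^{\ell}+\sum_{j<\ell}\gamma_jx^{i_j}y^j$, where $\gamma_\ell$ is a unit of $S_{\theta}$ and each other $\gamma_j$ is a unit or zero. Let $\tau>\theta$ be the minimum of $i_j/(\ell-j)$ over the $j<\ell$ with $\gamma_j\ne0$, with $\tau=\infty$ if there are none. If $\nu(y)<\tau$, then $(u,v)$ is monomial in $(x,y)$, which contradicts our assumption by Lemma \ref{Lemmacone}. So $\nu(y)\ge\tau$. Let $F(x,y)$ be the initial form of $f$ for the weights $1$ and $\tau$. It has degree $\ell$ in $y$, and its exponents are integers since $f\in L$. There are three cases.

\emph{Case 1: $\nu(y)=\tau$ and $\nu(f)>\ell\tau$.} Let $\ell_1$ be the multiplicity of $y^m-\alpha x^q$ in $F$, so that $1\le\ell_1\le\ell/m$. Then $(u,v,x_1,y_1,0)$ has type $(am,mb+q\ell,\ell_1)$. By Lemma \ref{Lemmadeg}, $m$ is a power of $p$ and $\ell_1=\ell/m$. The new exponent $b_1=mb+q\ell$ is congruent to $mb$ modulo $\ell_1$, and it is not divisible by $\ell_1$. So ${\rm ord}_pb_1>{\rm ord}_pb$, a contradiction.

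\emph{Case 2: $\nu(y)>\tau$.} Take $\theta'\in\Zp$ slightly larger than $\tau$. If the least exponent $j$ of $y$ in $F$ were positive, then $(u,v,x,y,\theta')$ would be a form with $j<\ell$ in place of $\ell$, contrary to Lemma \ref{Lemmadeg}. So $v$ is a unit of $S_{\theta'}$ times $x^{b+\ell\tau}$, and $\ell\tau\in\ZZ$. From $(b+\ell\tau)/a=q'/m'$ we see that $m'$ divides $a$, so it is a power of $p$.

Now let $j$ be the least positive exponent of $y$ in $F$. For the weights $1$ and $\theta'$, the initial form of $v_1$ is a constant times $(y/x^{\tau})^{jm'}$. Thus $(u_1,v_1,x,y,\theta')$ has type $(a/m',-j\tau m',jm')$, and $j=\ell$ by Lemma \ref{Lemmadeg}. The new exponent is $b_1=-\ell\tau m'=m'b-aq'$, and it is not divisible by $a/m'$. Again ${\rm ord}_pb_1>{\rm ord}_pb$.

\emph{Case 3: $\nu(y)=\tau$ and $\nu(f)=\ell\tau$.} The restriction of $v_1$ to $x_1=0$ is $cF(1,Y)^{m'}-\beta$, where $c\in k^{\times}$ and $Y^m=y_1+\alpha$. Its order $\ell_1$ in $y_1$ satisfies $1\le\ell_1\le \ell m'_p/m_p$. So $(u_1,v_1,x_1,y_1,0)$ has type $(am/m',0,\ell_1)$. Lemma \ref{Lemmadeg} forces $\ell_1=\ell m'_p/m_p$, which is a power of $p$. Now Lemma \ref{Lemmashift} gives a contradiction.
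\end{proof}

\section{Raising the rational rank}\label{SecRaise}

In this section and the next, $K\rightarrow L$ is a finite separable extension of function fields of dimension $d$, with a real valuation $\nu$ of rational rank $r$. We set $E=K^t$, $F=L^t$ and $\Gamma=\nu K$. These data are essentially unchanged if we replace $K$ with a finite extension $K_1\subset E$ and $L$ with $LK_1$. We refer to this as \emph{enlarging} $K$. For a $d$-tuple $u$, let $\dlog u=\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_d}{u_d}$.

\begin{Definition}\label{Defmon} We say that $K\rightarrow L$ is monomializable if for all finite sets $\Sigma_E\subset E^{\times}$ and $\Sigma_F\subset F^{\times}$, and every nonzero $d$-form $\eta$ of $E$, there are $d$-tuples $u$ in $E$ and $x$ in $F$ such that
$$
\Sigma_E\subset T(u),\qquad \eta\in T(u)\dlog u,\qquad \Sigma_F\subset T(x),
$$
and $u$ is monomial in $x$.
\end{Definition}

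By Lemma \ref{Lemmacone}, this implies the conclusion of Theorem \ref{TheoremB}. The condition on $\eta$ is needed for the induction.

\begin{Lemma}\label{LemmaAb} If $r=d$, then $K\rightarrow L$ is monomializable.
\end{Lemma}

\begin{proof} The value groups of $K$ and $L$ are free of rank $d$. Choose $u$ and $x$ whose values are bases of them. Since $K/k(u)$ has no defect, $E=k(u)^t$. Properties 2) and 4) of Subsection \ref{Subsectoric} show that $T(u)=E^{\times}$. Likewise $T(x)=F^{\times}$. The matrix of exponents is nonsingular because the values of the $u_i$ are independent.
\end{proof}

\begin{Definition}\label{Deftrans} A translation of $K\rightarrow L$ consists of $\rho\in\RR\cup\{\infty\}$ and $k(h)$-automorphisms $\sigma$ of $E_{\rho}$ and $\tau$ of $F_{\rho}$, preserving $\nu_{\rho}$, with the following properties.
\begin{enumerate}
\item[(T1)] $\sigma(f)\sim f$ for $f\in E^{\times}$ and $\tau(f)\sim f$ for $f\in F^{\times}$.
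\item[(T2)] Either $\tau=\sigma$ on $E$, or else $\rho$ is finite, all derivations of $K$ are bounded, and there is $g>0$ with $\tau(f)\equiv_g\sigma(f)$ for all $f\in E^{\times}$.
\item[(T3)] There are $\rho'\in\RR\setminus\QQ\Gamma$ arbitrarily near $\rho$ such that the continuation of $\sigma(K)$ to $\rho'$ has rational rank greater than $r$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{PropRaise} Suppose that $K\rightarrow L$ has a translation. Suppose also that all extensions of dimension $d$ with a real valuation of rational rank greater than $r$ are monomializable. Then $K\rightarrow L$ is monomializable.
\end{Proposition}

\begin{proof} Let $\Sigma_E$, $\Sigma_F$ and $\eta$ be given. Choose a $p$-basis $z$ of $E$. In the second case of (T2), take it to be $\epsilon$-orthogonal with $\epsilon=g/(100dp)$, by Lemma \ref{Lemmastable}. Adding $\eta/\dlog z$ to $\Sigma_E$, we may assume that $\eta=\dlog z$. Fix $m\in K^\times$ of positive value. Extend $D_j=z_j\partial/\partial z_j$ to $E_{\rho}$ by $D_jh=0$, and set
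$$
\Delta=\det\left(\frac{D_j\sigma(z_i)}{\sigma(z_i)}\right)\ne0,\qquad s_i=\frac{\sigma(z_i)}{\tau(z_i)}-1.
$$

\emph{Step 1: Continuation.} The field $E_{\rho}$ is the henselization of $\sigma(E)(h)$. Apply Lemma \ref{Lemmapres} over $\sigma(E)(h)$ to the elements of $\Sigma_E$, to $\Delta$ and to $m/\sigma(m)-1$. Apply it over $\tau(F)(h)$ to the elements of $\Sigma_F$, to the $s_i$ and to $m/\tau(m)-1$. Here and below, elements which are zero are omitted. Choose finite sets $\Sigma_E'\subset E^{\times}$ and $\Sigma_F'\subset F^{\times}$, containing $m$ and $z$, such that $\sigma\Sigma_E'$ and $\tau\Sigma_F'$ contain the coefficients of all the rational functions of $h$ which occur. Enlarge $K$ so that $\Sigma_E'\subset K$ and $\Sigma_F'\subset L$.

Take $\rho'$ as in (T3), near enough to $\rho$ for the finitely many conditions in this step and the next. Continuation gives embeddings $\sigma:K\rightarrow E_{\rho'}$ and $\tau:L\rightarrow F_{\rho'}$. By (T1), the coefficients just mentioned have values in $\QQ\Gamma$. So the terms of each numerator and denominator have distinct values. By Subsection \ref{Subsectoric}, we have
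\begin{equation}\label{eqtoric}
\Sigma_E\cup\Big\{\Delta,\frac m{\sigma(m)}-1\Big\}\subset T(\sigma\Sigma_E',h),\qquad
\Sigma_F\cup\Big\{s_i,\frac m{\tau(m)}-1\Big\}\subset T(\tau\Sigma_F',h).
\end{equation}
Moreover, $m\sim\sigma(m)\sim\tau(m)$ at $\rho'$.

\emph{Step 2: Comparison of $\sigma(K)$ and $\tau(K)$.} In the first case of (T2), let $\iota$ be the identity of $\sigma(K)^t$. In the second case, we claim that at $\rho'$ the $p$-basis $\sigma(z)$ of $\sigma(K)^t$ is $3\epsilon$-stable. We also claim that there is an isomorphism $\iota:\sigma(K)^t\rightarrow\tau(K)^t$ such that $\iota\sigma=\tau$ on $K$ and $\iota(f)\equiv_{g/3}f$ for all $f\ne0$.

The $D_j$ have the bound $\epsilon$ for every Gauss valuation, so $D_j'=\sigma D_j\sigma^{-1}$ has the bound $\epsilon$ on $E_{\rho}$. We have $D_j'=\sum_l(D_j'z_l/z_l)D_l$. The coefficients have value at least $-\epsilon$ at $\rho$, and so at least $-2\epsilon$ at $\rho'$. This proves the first claim.

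At $\rho'$ we have $\tau(z_i)\equiv_{g/2}\sigma(z_i)$. Apply Lemma \ref{Lemmalift} to the inclusion of $\sigma(K)^t$ in the completion of $F_{\rho'}^t$. We obtain an embedding $\iota$ with $\iota\sigma(z)=\tau(z)$ and $\iota(f)\equiv_{g/3}f$. It remains to see that $\iota\sigma(\zeta)=\tau(\zeta)$ for a primitive element $\zeta$ of $K$ over $k(z)$.

Both elements are roots of $\tau(Q)$, where $Q$ is the minimal polynomial of $\zeta$. For $\rho'$ near $\rho$, the coefficients and discriminant of $\tau(Q)$ have the same values as those of $Q$. So the difference of two distinct roots has value at most a constant $C$ which depends only on $Q$. For a power $q$ of $p$, write $\zeta=\sum_{0\le\alpha_j<q}\zeta_{\alpha}^qz^{\alpha}$. By iterating (\ref{eqexp}), all terms have value at least $\nu(\zeta)-q\epsilon$. Fix $q$ with $\nu(\zeta)+q(g/3-\epsilon)>C$. For $\rho'$ near $\rho$ we have
$$
\tau(\zeta_{\alpha})\sim\zeta_\alpha\quad\mbox{and}\quad\tau(\zeta_{\alpha})\equiv_{g/3}\sigma(\zeta_{\alpha})\equiv_{g/3}\iota\sigma(\zeta_{\alpha})
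$$
for all $\alpha$. Hence $\tau(\zeta)-\iota\sigma(\zeta)$ has value greater than $C$, and so is zero.

\emph{Step 3: Induction.} By (T3) and Step 2, the real valuation $\nu_{\rho'}$ has rational rank greater than $r$ on $\tau(K)\rightarrow\tau(L)$. So there are tuples $u'$ in $\tau(K)^t$ and $x$ in $\tau(L)^t$, with $u'$ monomial in $x$, such that
$$
\tau\Sigma_E'\subset T(u'),\qquad \dlog\tau(z)\in T(u')\dlog u',\qquad\tau\Sigma_F'\subset T(x).
$$
Let $u=\iota^{-1}(u')$. This tuple lies in $E_{\rho'}^t$, and $\sigma\Sigma_E'\subset T(u)$. There are expressions $Z_i$, each a monomial times a unit algebraic power series in monomials of positive value, such that
\begin{equation}\label{eqZ}
\tau(z_i)=Z_i(u'),\qquad\sigma(z_i)=Z_i(u).
\end{equation}
Let $M$ be the logarithmic Jacobian matrix of the $Z_i$, and $J=\det M$. The entries of $M(u')$ are in $\OO\langle u'\rangle$, and we have $J(u')\in T(u')$ and $J(u)\in T(u)$. In the second case of (T2), the entries of $M(u)^{-1}$ are the $D_j'u_i/u_i$, so the value of $J(u')$ is at most $3d\epsilon$. In the first case, $s_i=0$ and $u=u'$. In both cases,
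\begin{equation}\label{eqineq}
\nu(s_i)>2\nu(J(u')),\qquad\nu(u_i/u_i'-1)>\nu(J(u')).
\end{equation}

\emph{Step 4: Specialization of $h$.} Choose $\vartheta_j\in p\Zp$ with $\vartheta_j\nu(m)\rightarrow\rho'$. Let $E^*$ be a nonprincipal ultrapower of $E$ indexed by $\NN$. Since $\rho'\notin\QQ\Gamma$, sending $h$ to $(m^{\vartheta_j})$ embeds $(E(h),\nu_{\rho'})$ in $E^*$ as a valued field. The embedding extends to $E_{\rho'}^t$, because $E^*$ is tamely closed. It then extends to an $F$-embedding of $F_{\rho'}^t=FE_{\rho'}^t$ in $F^*=F\otimes_EE^*$.

A value of an algebraic power series is characterized by finitely many polynomial equations and inequalities of values. So (\ref{eqtoric}) and the conclusions of Step 3 concerning $u$, $u'$, $x$ and $J$ are expressed by finitely many such conditions. We add the minimal equations of the $\sigma(z_i)$ over $E(h)$, the nonvanishing of their derivatives, and the formula for $\Delta$ obtained from them by implicit differentiation. By \L o\'s's theorem, all these conditions hold in the $j$-th component for almost all $j$.

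Fix such a $j$, put $\vartheta=\vartheta_j$, and keep the same names for the components. Now $h=m^{\vartheta}$, the elements $u$, $\Delta$ and $\sigma\Sigma_E'$ are in $E$, and all the others are in $F$.

\emph{Step 5: Elimination of $h$.} Write $m=\sigma(m)(1+w)$, so that $h=\sigma(m)^{\vartheta}(1+w)^{\vartheta}$. By (\ref{eqtoric}),
$$
w=\Phi\big(\mu_1(1+w)^{e_1},\ldots,\mu_l(1+w)^{e_l}\big).
$$
Here $\Phi$ is an algebraic power series without constant term, $e_i\in\Zp$, and the $\mu_i$ are monomials of positive value in $\sigma\Sigma_E'$. By Hensel's lemma, this equation has a unique solution of positive value, and the solution lies in $\OO\langle\sigma\Sigma_E'\rangle$. Thus $h\in T(\sigma\Sigma_E')\subset T(u)$. In the same way, $h\in T(x)$. From (\ref{eqtoric}) we obtain
$$
\Sigma_E\cup\{\Delta\}\subset T(u),\qquad\Sigma_F\cup\{s_i\}\subset T(x).
$$
As $h$ is a $p$-th power, $dh=0$. Therefore $\Delta\dlog z=\dlog\sigma(z)=J(u)\dlog u$, and so $\eta\in T(u)\dlog u$.

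\emph{Step 6: $u$ is monomial in $x$.} By (\ref{eqZ}), the elements $w_i=u_i/u_i'-1$ solve the system $Z_i(u'(1+W))/Z_i(u')-1=s_i$. This system has the form
$$
M(u')W+H(W)=s,
$$
where $H$ consists of algebraic power series of order at least two in $W$ over $\OO\langle u'\rangle\subset\OO\langle x\rangle$. Substitute $W=J(u')W'$, multiply by the adjugate of $M(u')$, and divide by $J(u')^2$. We obtain a system $W'+H'(W')=s'$ over $\OO\langle x\rangle$, where $H'$ has order at least two.

Since $s_i/J(u')^2$ is in $T(x)$ and has positive value, the entries of $s'$ are in the maximal ideal of $\OO\langle x\rangle$. So the new system has a unique solution of positive value, and this solution lies in $\OO\langle x\rangle$. By (\ref{eqineq}), it is $(w_i/J(u'))$. Thus each $u_i/u_i'$ is a unit of $\OO\langle x\rangle$, and $u$ is monomial in $x$.
\end{proof}

\section{Construction of translations}\label{SecExist}

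Let $A\subset\OO_K$ be a finitely generated $k$-algebra with quotient field $K$, containing elements $y_1,\ldots,y_r$ with rationally independent values. Suppose that
\begin{equation}\label{eqgamma}
\gamma:A\rightarrow E[[h]],\qquad\gamma(f)=f+\sum_{i\ge1}f_ih^i,
\end{equation}
is a $k$-algebra homomorphism whose image is algebraic over $E(h)$. By separability, $\gamma$ extends uniquely to an automorphism of $F[[h]]$ which fixes $h$ and is the identity modulo $h$. This automorphism preserves $E[[h]]$. Comparing transcendence degrees, we see that it induces automorphisms of $E_{\infty}$ and $F_{\infty}$, which are the algebraic closures of $E(h)$ and $F(h)$ in the Laurent series fields. Define
$$
\rho(\gamma)=\sup\left\{\frac{\nu(f)-\nu(f_i)}i\ \Big|\ 0\ne f\in A,\ i\ge1\right\}.
$$

\begin{Lemma}\label{Lemmarank} Suppose that $\rho'<\rho(\gamma)$ and $\rho'\notin\QQ\Gamma$, that $\gamma(A)$ converges at $\rho'$, and that $\gamma(y_j)\sim y_j$ at $\rho'$ for all $j$. Then $\nu_{\rho'}$ has rational rank greater than $r$ on $\gamma(K)$. In particular, if $\rho(\gamma)=\infty$, then $K\rightarrow L$ has a translation.
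\end{Lemma}

\begin{proof} Some $f\in A$ has $\nu_{\rho'}(\gamma(f))=\nu(f_i)+i\rho'$ with $i>0$. This value is independent of the values of the $\gamma(y_j)$. For the last statement, take $\rho=\infty$ and let $\sigma$ and $\tau$ be induced by $\gamma$.
\end{proof}

\begin{Lemma}\label{Lemmainv} Suppose that $\rho=\rho(\gamma)$ is finite, that $\gamma(A)$ converges at $\rho$, and that $\gamma(y_j)\sim y_j$ at $\rho$ for all $j$. Then $\gamma$ induces an automorphism $\sigma$ of the completion of $E_{\rho}$, with $\sigma(f)\sim f$ for all $f\ne0$.
\end{Lemma}

\begin{proof} We have $\nu_{\rho}\circ\gamma=\nu$ on $A$, and hence on $K$. Given $0\ne f\in A$, there are $N>0$, $a\in\ZZ^r$ and $c\in k^{\times}$ with $f^N\sim cy^a$. Then $\gamma(f)^N\sim f^N$. The initial form of $\gamma(f)/f$ is a polynomial in $h$ with constant term 1, so it equals 1.

Let $\mathfrak n$ be the set of series over the completion of $E$ which converge at $\rho$ and have positive value. We have shown that $\gamma(f)/f\in1+\mathfrak n$ for $f\in K^{\times}$. The ring $k+\mathfrak n$ is henselian and local. So the same is true on the henselization of $K$, and then, by extracting roots, on $E$. It follows that $\gamma$ induces an endomorphism $\sigma$ of the completion of $E_{\rho}$, with $\sigma(f)\sim f$ for all $f\ne 0$.

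To prove surjectivity, let $\mathcal B$ be the quotient field of the ring of series $\sum a_ih^i\in E[[h]]$ for which $\nu(a_i)+i\rho$ is bounded below. The infimum of these numbers is the limit of $\nu_{\rho'}$ as $\rho'$ decreases to $\rho$, so it extends $\nu_{\rho}$ to a valuation of $\mathcal B$. Neither $\gamma$ nor $\gamma^{-1}=\sum_{l\ge0}(1-\gamma)^l$ decreases the value of a series. Thus $\gamma$ is an automorphism of the valued field $\mathcal B$.

Let $C$ be the closure of $E(h)$ in $\mathcal B$. The extension $\gamma(C)\subset C$ is immediate, so $C\subset\gamma^{-1}(C)$ is immediate. Hence for $f\in E$, the algebraic element $\gamma^{-1}(f)$ generates an immediate extension of $E(h)$. By Lemma \ref{LemmaApp} it lies in $C$. Thus $E\subset\gamma(C)$, and $\sigma$ is surjective.
\end{proof}

\begin{Proposition}\label{PropExist} Assume {\rm (LU)}. If $r<d$, then after enlarging $K$, the extension $K\rightarrow L$ has a translation.
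\end{Proposition}

\begin{proof} Let $z$ be a separating transcendence basis of $K$. If some $\partial/\partial z_j$ is unbounded, then it is unbounded on $A$. The Taylor expansion $\gamma$ for $z_j\mapsto z_j+h$ then has $\rho(\gamma)=\infty$, and Lemma \ref{Lemmarank} applies. So we may assume that all derivations of $K$, and hence of $L$, are bounded.

\emph{Step 1: A sequence of bases.} Enlarge $K$ so that $[L:K]=[F:E]=n$, and let $e$ be a basis of $L$ over $K$. Since $E$ is henselian and $F/E$ is separable, $e$ remains a basis after completion. Finite dimensional normed spaces over a complete field have almost orthogonal bases \cite[Section 2.6]{BGR}, and $\nu E$ is dense in $\RR$. So there are numbers $\epsilon_j\rightarrow0$ and bases $b^{(j)}=M_je$ of $F$ over $E$ with
\begin{equation}\label{eqbasis}
\min_i\nu(a_i)\le\nu\Big(\sum_ia_ib_i^{(j)}\Big)\le\min_i\nu(a_i)+\epsilon_j\quad\mbox{for all }a_i\in E.
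\end{equation}
Multiplying $b^{(j)}$ by an element of $E$ of value between $\epsilon_j$ and $2\epsilon_j$, and tripling $\epsilon_j$, we arrange that the structure constants $c^{(j)}$ of this basis are in $\OO_E$. The entries of $M_j$ and $M_j^{-1}$ have values bounded below independently of $j$. After rescaling $e$, the entries of all $M_j$ are in $\OO_E$.

Let $E^*$ be a nonprincipal ultrapower of $E$. Its valuation has values in the ultrapower of $\RR$. Set $M=(M_j)$ and $c=(c^{(j)})$, and let $N\subset E^*$ be the function field generated over $K$ by the entries of $M$. By (LU), there is a smooth affine $k$-domain $B\subset\OO_{E^*}$ with quotient field $N$ and \'etale coordinates $t_1,\ldots,t_s$, with the following properties. It contains $A$ and the entries of $M$ and $c$. The elements $y_1,\ldots,y_r$ and $\det M$ are units times monomials in $t_1,\ldots,t_l$. Finally, each of $t_1,\ldots,t_l$ has positive value and occurs in one of these monomials. The values of $t_1,\ldots,t_l$ are therefore finite. Let $\lambda_1,\ldots,\lambda_l\ge0$ be their standard parts.

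\emph{Step 2: A disc of definite size.} Let $\mu$ be the monomial valuation of $N$ with $\mu(t_i)=\lambda_i$ for $i\le l$. Explicitly, expand $f\in B$ at a closed point in the closure of the center of $\nu$, as $f=\sum_{a\in\NN^l}t^af_a$ with the $f_a$ series in the remaining coordinates. Then $\mu(f)=\min\{a\cdot\lambda\mid f_a\ne0\}$. The valuation $\mu$ is Abhyankar.

Let $D_{\alpha}f$ be the coefficients of the Taylor homomorphism $B\rightarrow B[[X_1,\ldots,X_s]]$ defined by $t_i\mapsto t_i(1+X_i)$ for $i\le l$ and $t_i\mapsto t_i+X_i$ for $i>l$. At our closed point, the ideal generated by all the $D_{\alpha}f$ is generated by the $t^a$ with $f_a\ne0$. In fact, the operators in the first $l$ variables separate the terms $t^af_a$ modulo any power of the maximal ideal, and the others turn $f_a$ into a unit. So $\mu(f)$ is the standard part of $\min_{\alpha}\nu(D_{\alpha}f)$. In particular, $\mu\le\nu$ on $A$.

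Since $r<d$, the valuation $\nu$ is not Abhyankar on $K$, whereas $\mu$ is. So some $f\in A$ has $\mu(f)<\nu(f)$. Substituting general constant multiples of $h$ for the $X_i$, we obtain a homomorphism $\psi:B\rightarrow B[[h]]$ such that the coefficient $f_i$ of some $h^i$ in $\psi(f)$ satisfies
\begin{equation}\label{eqexit}
\nu(f_i)+ig<\nu(f)\mbox{ for some real }g>0.
\end{equation}
The series $\psi(y_1)/y_1,\ldots,\psi(y_r)/y_r$ and $\psi(\det M)/\det M$ lie in $1+hB[[h]]$.

For almost all $j$, taking the $j$-th components of generators of $B$ defines an $A$-algebra homomorphism $\beta:B\rightarrow\OO_E$ which sends $M$ to $M_j$, sends $c$ to $c^{(j)}$, and preserves (\ref{eqexit}). The number $g$ does not depend on $j$. Fix such a $j$ with $\epsilon=\epsilon_j<g/(10n)$, and write $b=b^{(j)}$.

Let $\gamma$ be the restriction to $A$ of $\beta\psi:B\rightarrow\OO_E[[h]]$. It is algebraic, since the coordinates are \'etale, so it is of the form (\ref{eqgamma}). All the series in $\beta\psi(B)$ converge at every $\rho'>0$, and $\gamma(y_i)\sim y_i$ there. Further, $\rho=\rho(\gamma)>g$. If $\rho=\infty$ we are done by Lemma \ref{Lemmarank}. Otherwise, Lemma \ref{Lemmainv} gives an automorphism $\sigma$ of the completion $G$ of $E_{\rho}$, and (T3) holds by Lemma \ref{Lemmarank}.

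\emph{Step 3: An approximate lifting of $\sigma$.} The completion of $F_{\rho}$ is $G'=F\otimes_EG$, and (\ref{eqbasis}) holds for $a_i\in G$. Put $M(h)=\beta\psi(M)$ and $c(h)=\beta\psi(c)$. The entries of $c(h)-c^{(j)}$ have value at least $\rho$, and $\det M(h)\sim\det M_j$.

Consider the basis $b'=\sigma^{-1}(M(h))e$ of $G'$ over $G$. The homomorphism $\sigma^{-1}\beta\psi:B\rightarrow G$ is the identity on $A$, so the structure constants of $b'$ are $\sigma^{-1}(c(h))$. They lie in $\OO_G$, so the $b_i'$ are integral. Write $b'=Qb$. By (\ref{eqbasis}), the entries of $Q$ have value at least $-\epsilon$. Since $\nu(\det Q)=0$, those of $Q^{-1}$ have value at least $-(n-1)\epsilon$. Thus (\ref{eqbasis}) holds for $b'$ with $n\epsilon$ in place of $\epsilon$.

Define a $\sigma$-semilinear bijection of $G'$ by
$$
\theta\Big(\sum a_ib_i'\Big)=\sum\sigma(a_i)b_i.
$$
It changes values by at most $n\epsilon$. Comparing the two multiplication tables gives
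$$
\nu\big(\theta(ff')-\theta(f)\theta(f')\big)\ge\nu(ff')+\rho-2n\epsilon.
$$
It follows that $\nu\circ\theta-\nu$ is a bounded homomorphism from the multiplicative group of $G'$ to $\RR$, so it is zero. Thus $\theta$ preserves values, and $\theta(ff')\equiv_{g/2}\theta(f)\theta(f')$. Dividing by $\theta(1)$, we may assume that $\theta=\sigma$ on $G$. If $f\in F^{\times}$, then $f^n\sim a$ for some $a\in E$, so $\theta(f)^n\sim\sigma(a)\sim f^n$. Since $n$ is a power of $p$, we have $\theta(f)\sim f$.

\emph{Step 4: Construction of $\tau$.} By Lemma \ref{Lemmastable}, $F$ has a $g/8$-orthogonal $p$-basis $w$. Choose $w_i'\in F(h)$ with $w_i'\equiv_{g/2}\theta(w_i)$. Lemma \ref{Lemmalift} gives an embedding $\tau:F\rightarrow G'$ with $\tau(w)=w'$ and $\tau(f)\equiv_{g/4}\theta(f)$. As $\tau(f)\sim f$, it extends to a value preserving endomorphism of $G'$ which fixes $h$. The congruence $\tau(f)\equiv_{g/4}\theta(f)$ extends to $F[h]$, then to $F(h)$, and then to $G'$. Since $\theta$ is bijective and $G'$ is complete, $\tau$ is surjective.

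Finally, we check that $\sigma$ and $\tau$ restrict to automorphisms of the henselizations. We have $\tau(F_{\rho})\subset F_{\rho}$, since $\tau(F_{\rho})$ is separable algebraic over $k(w',h)$. The partial derivatives with respect to $w$ and $h$ are bounded, so these elements are $p$-independent in $G'$. Hence so are $w'$ and $h$, which therefore form a separating transcendence basis of $F_{\rho}$. Thus $F_{\rho}$ is separable algebraic over its dense henselian subfield $\tau(F_{\rho})$, and the two are equal. The same argument applies to $\sigma$, since $\gamma(E)$ is separable algebraic over $E(h)$. Properties (T1) and (T2) hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}] By Lemma \ref{LemmaAb}, Propositions \ref{PropRaise} and \ref{PropExist} and descending induction on $r$, the extension $K\rightarrow L$ is monomializable. The rings $R$ and $S$ are localizations of algebras generated by finitely many elements of positive value. Take these generators for $\Sigma_E$ and $\Sigma_F$, and apply Lemma \ref{Lemmacone}.
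\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAb}] We argue as in \cite{C2}. Let $q=|\det(a_{ij})|$. By (\ref{eqmon}), for each $j$ some Laurent monomial in the $u_i$ is a unit times $x_j^q$. Adjoin these monomials to $R'$, normalize, and localize at the center of $\nu$. The ring $S'$ is quasi finite over the resulting local ring of $K'$, so it lies over it by Zariski's main theorem.
\end{proof}

\section{Appendix}

Here we prove the statement used in Lemma \ref{Lemmainv}. It is a valuation theoretic form of the constancy of the local degree along a branch, which is familiar from the theory of Berkovich curves. Let $E$ be a henselian field with a real valuation and value group $\Gamma$. Let $\rho\in\RR$, and let $(\mathcal B,\nu_{\rho})$ be the quotient field of the ring of series in $E[[h]]$ which are bounded at $\rho$.

\begin{Lemma}\label{LemmaApp} If $D\subset\mathcal B$ is a finite immediate extension of $(E(h),\nu_{\rho})$, then $E(h)$ is dense in $D$.
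\end{Lemma}

\begin{proof} The extension is separable, as $D\subset E((h))$. Choose $\rho_j\notin\QQ\Gamma$ strictly decreasing to $\rho$. Bounded series converge at $\rho_j$, so $D$ embeds in each $E_{\rho_j}$. Hence it embeds in a nonprincipal ultraproduct $(H,\omega)$ of these fields. Let $P\subset H$ be the henselization of $(E(h),\omega)$. We will show that $D\subset P$.

Let $\overline E$ be an algebraic closure of $E$. The field $P\overline E$ is the henselization of $\overline E(h)$, with value group $\QQ\Gamma\oplus\ZZ\omega(h)$ and residue field $k$. For each finite extension $E_1$ of $E$, the value group of $E_{\rho_j}E_1$ is contained in $\QQ\Gamma\oplus\ZZ\rho_j$. So $\omega(h)$ is not divisible by any integer greater than 1 in the value group of $H\overline E$. Thus the finite extension $DP\overline E$ of $P\overline E$ is immediate. It has no defect, so $D\subset P\overline E$.

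A Gauss valuation has a unique extension from $E(h)$ to $E_1(h)$. So $E$ is separably closed in each $E_{\rho_j}$, and hence in $H$. By Galois theory, $DP=PE_1$ for a finite separable extension $E_1$ of $E$. Since $E_1\subset H$, we have $E_1=E$. This proves that $D\subset P$.

On $D$, the valuation $\nu_{\rho}$ is the standard part of $\omega$, so it is a coarsening of $\omega$. A henselization is unramified with respect to every coarsening. Thus $D/E(h)$ is both unramified and immediate for $\nu_{\rho}$. So $D\subset E_{\rho}$, in which $E(h)$ is dense.
\end{proof}

\end{document}
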